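\documentclass[12pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=28mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{microtype}
\usepackage{cite}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\A}{\mathbb A}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\rr}{\mathbf r}
\newcommand{\bir}{\sim_{\mathrm{bir}}}

\title{\bfseries Dominant root sequences\\ from a block matrix identity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
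\maketitle

\begin{abstract}
We give a short proof of the theorem of Chen, Li and Wei that every
multiplicative partial Grothendieck--Springer map of $\GL_r$ is, up to
birational equivalence and an identity factor, a root-subgroup
multiplication map in type $A_{3r-1}$. Their theorem produces dominant
root sequences of every generic degree, and so answers a question of
Fang, Fourier and Littelmann. We use a different root sequence, a block
version of the reduced word $s_2s_1s_2$. For this sequence the theorem
follows from one identity between four blocks of the product and one LU
decomposition. Quiver representations and their incidence varieties are
not needed.
\end{abstract}

\section{Introduction}

Many toric degenerations of a flag variety come from a choice of
coordinates on its open cell. Fang, Fourier and Littelmann \cite{FFL}
obtain such coordinates by multiplying root subgroups along a sequence
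of positive roots, provided that the product map is birational. Their
construction covers the degenerations given by string parametrizations
\cite{Caldero,AB} as well as those given by PBW filtrations
\cite{FeFL}. They characterized the sequences whose product map is
dominant \cite[Lemma~2]{FFL}, and asked whether all of these are
birational \cite[Remark~1]{FFL}.

Chen, Li and Wei \cite{CLW} recently showed that they are not, and that
every multinomial coefficient occurs as a generic degree. Their proof,
the only one known to us, passes through Lusztig's varieties of quiver
representations with a stable flag \cite{Lusztig}. They compute the
dimension of these varieties by the Euler form, reduce the incidence
projection of a unicyclic quiver to a Grothendieck--Springer map along a
spanning tree, and exhibit a product of root subgroups as a base change
of the incidence projection over an open cell.

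In this paper, we prove their main theorem by multiplying out four
$3\times3$ block matrices. The two inner factors are chosen so that the
product $g=(g_{ij})$ satisfies
\[
g_{21}g_{31}^{-1}g_{32}g_{22}^{-1}=vhv^{-1},
\]
where $v$ is block lower unitriangular and $h$ is block upper
triangular. The key point is that $v$, $h$ and the five nonzero blocks
of $g$ other than $g_{32}$ are rational coordinates on the space of
factors. In these coordinates the multiplication map is
$(v,h)\mapsto vhv^{-1}$ times an identity map, and
$(v,h)\mapsto vhv^{-1}$ is the Grothendieck--Springer map in a chart.
Remark~\ref{rem:comparison} says which ideas are taken from \cite{CLW}
and elsewhere.

We work over $\C$ with $G=\SL_n$, of type $A_{n-1}$. Let $U^-$ be its
lower unitriangular subgroup and $N=\dim U^-=\binom n2$. Denote the
simple roots by $\alpha_1,\dots,\alpha_{n-1}$, and put
$[i,j]=\alpha_i+\dots+\alpha_j$. A matrix position $(i,j)$ with $i>j$
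corresponds to the positive root $\beta=[j,i-1]$, whose negative root
subgroup consists of the matrices $x_{-\beta}(t)=I+tE_{ij}$. A sequence
$S=(\beta_1,\dots,\beta_N)$ of positive roots, not necessarily distinct,
has the \emph{root-subgroup multiplication map}
\[
\pi_S:\A^N\longrightarrow U^-,\qquad
(t_1,\dots,t_N)\longmapsto x_{-\beta_1}(t_1)\cdots x_{-\beta_N}(t_N).
\]
The sequence is \emph{dominant} if $\pi_S$ is, and then the
\emph{generic degree} $\deg\pi_S$ is the degree of the field extension
$\C(\A^N)/\pi_S^*\C(U^-)$.

For morphisms $f,f'$ of irreducible varieties, $f\bir f'$ means that
$\psi\circ f=f'\circ\phi$ for some birational maps $\phi$ between the
sources and $\psi$ between the targets. Dominance, generic degree, and
the property of being Galois with a given group are unchanged under
$\bir$. They are also unchanged on replacing $f$ by
$\id_{\A^k}\times f$, which adjoins the same $k$ indeterminates to both
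function fields.

Let $\rr=(r_1,\dots,r_s)$ be a composition of $r$, so that the $r_i$ are
positive integers with sum $r$. Write $\mathcal F_\rr$ for the variety
of flags $0=F_0\subset F_1\subset\dots\subset F_s=\C^r$ with
$\dim F_i/F_{i-1}=r_i$. The \emph{multiplicative partial
Grothendieck--Springer map} $p_\rr:X_\rr\to\GL_r$ is the first
projection of
\[
X_\rr=\{(A,F_\bullet)\in\GL_r\times\mathcal F_\rr:
AF_\bullet=F_\bullet\}.
\]
The result to be proved is the following.

\begin{theorem}[{Chen--Li--Wei \cite[Theorem~1.1]{CLW}}]\label{thm:main}
For every $r\ge1$ and every composition $\rr=(r_1,\dots,r_s)$ of $r$,
type $A_{3r-1}$ has a dominant root sequence $S_\rr$ of length
$N=\binom{3r}2$ with
\[
\pi_{S_\rr}\bir\id_{\A^{N-r^2}}\times p_\rr .
\]
Its generic degree is $r!/(r_1!\cdots r_s!)$. If $\rr=(1,\dots,1)$, then
$\C(\A^N)/\pi_{S_\rr}^*\C(U^-)$ is a Galois extension with group
$\mathfrak S_r$.
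\end{theorem}

In particular, the composition $(1,r-1)$ yields generic degree $r$ for
each $r\ge2$. Our sequence for $\rr=(1,1)$ is written out in
Example~\ref{ex:A5}.

The proof occupies two sections. In Section~\ref{sec:flags}, we express
$p_\rr$ as a conjugation map and find its degree and Galois group. In
Section~\ref{sec:product}, we define $S_\rr$ and prove
Theorem~\ref{thm:main}.

\section{Invariant flags and conjugation}\label{sec:flags}

This section contains the classical facts about $p_\rr$ that we need.

Divide $r\times r$ matrices into blocks according to $\rr$. Let
$\mathfrak p$ be the vector space of block upper triangular matrices,
and let $P=\mathfrak p\cap\GL_r$, the stabilizer of the standard flag
$F^0_\bullet\in\mathcal F_\rr$. Let $V$ be the group of block lower
triangular matrices with identity diagonal blocks. Then
$\dim V+\dim\mathfrak p=r^2$. By block Gaussian elimination (the
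\emph{LU decomposition}), the set $VP$ is open in $\GL_r$ and
multiplication is an isomorphism
\begin{equation}\label{eq:LU}
V\times P\xrightarrow{\ \sim\ }VP .
\end{equation}
Accordingly, $v\mapsto vF^0_\bullet$ identifies $V$ with an open subset
of $\mathcal F_\rr=\GL_r/P$. Define
\[
\kappa:V\times P\longrightarrow\GL_r,\qquad(v,h)\longmapsto vhv^{-1}.
\]

\begin{proposition}\label{prop:kappa}
We have $\kappa\bir p_\rr$, and both maps are dominant of generic degree
$r!/(r_1!\cdots r_s!)$. For $\rr=(1,\dots,1)$, their function-field
extension is Galois with group $\mathfrak S_r$.
\end{proposition}

\begin{proof}
The formula $(v,h)\mapsto(vhv^{-1},vF^0_\bullet)$ maps $\GL_r\times P$
onto $X_\rr$, so $X_\rr$ is irreducible. The same formula maps
$V\times P$ isomorphically onto the open subset of $X_\rr$ where the
flag lies in $VF^0_\bullet$. Hence $\kappa\bir p_\rr$.

A general $A\in\GL_r$ has distinct eigenvalues, and its invariant
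subspaces are the sums of eigenlines. To choose a point of
$p_\rr^{-1}(A)$ is therefore to distribute the $r$ eigenlines among $s$
labelled sets of sizes $r_1,\dots,r_s$. This can be done in
$r!/(r_1!\cdots r_s!)$ ways. So $p_\rr$ is dominant, and in
characteristic zero the cardinality of a finite general fiber is the
generic degree \cite[Proposition~7.16]{Harris}.

Now let $\rr=(1,\dots,1)$. Regard $v$, $h$ and $A=vhv^{-1}$ as matrices
over $L=\C(V\times P)$, so that the entries of $A$ generate
$K=\kappa^*\C(\GL_r)$. The characteristic polynomial of $A$ has the
distinct roots $h_{11},\dots,h_{rr}$, and the first $i$ columns of $v$
span the kernel of $\prod_{j\le i}(A-h_{jj}I)$. The $i$th column is the
only vector in this kernel whose first $i$ coordinates are
$0,\dots,0,1$. As the unique solution of a linear system over
$K(h_{11},\dots,h_{rr})$, it has entries in that field. The same then
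holds for $h=v^{-1}Av$. Thus $L$ is the splitting field over $K$ of a
polynomial of degree $r$. Its Galois group embeds in $\mathfrak S_r$ and
has order $[L:K]=r!$.
\end{proof}

\section{Realization by a block product}\label{sec:product}

We now realize $\kappa$ by root subgroups of $\SL_{3r}$. We first note
that any pattern of free entries below the diagonal is a product of root
subgroups, and then multiply four such patterns. The first step is
\cite[Lemma~3.2]{CLW}; its proof takes one line.

\begin{lemma}\label{lem:pattern}
Let $(i_1,j_1),\dots,(i_\ell,j_\ell)$ be positions below the diagonal
with $j_1\le\dots\le j_\ell$. Then
\[
(I+t_1E_{i_1j_1})\cdots(I+t_\ell E_{i_\ell j_\ell})
=I+t_1E_{i_1j_1}+\dots+t_\ell E_{i_\ell j_\ell}.
\]
\end{lemma}

\begin{proof}
If $k<m$, then $j_k\le j_m<i_m$, and so $E_{i_kj_k}E_{i_mj_m}=0$.
\end{proof}

Let $U_r^-\subset\GL_r$ be the lower unitriangular group, which contains
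$V$. For
\begin{equation}\label{eq:parameters}
u_1,u_2,u_3\in U_r^-,\qquad v,w\in V,\qquad a,b\in\mathfrak p,\qquad
c\in\C^{r\times r},
\end{equation}
form the following element of $U^-\subset\SL_{3r}$, written in blocks of
size $r\times r$:
\begin{equation}\label{eq:product}
\begin{aligned}
g&=
\begin{pmatrix}u_1&0&0\\0&v&0\\0&0&w\end{pmatrix}
\begin{pmatrix}I&0&0\\0&I&0\\0&a&I\end{pmatrix}
\begin{pmatrix}I&0&0\\c&I&0\\0&b-a&I\end{pmatrix}
\begin{pmatrix}I&0&0\\0&u_2&0\\0&0&u_3\end{pmatrix}\\[4pt]
&=\begin{pmatrix}u_1&0&0\\vc&vu_2&0\\wac&wbu_2&wu_3\end{pmatrix}.
\end{aligned}
\end{equation}
Since $a$ and $b-a$ range independently over $\mathfrak p$, the four
factors vary independently. Each is the identity matrix plus arbitrary
entries in a fixed set of positions below the diagonal. List the roots
of these positions factor by factor, and within each factor column by
column from left to right. Call the resulting sequence $S_\rr$. Its
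length is
\[
3\binom r2+2(\dim V+\dim\mathfrak p)+r^2=3\binom r2+3r^2=\binom{3r}2=N.
\]
Identify the parameter space \eqref{eq:parameters} with $\A^N$ by means
of these $N$ entries. By Lemma~\ref{lem:pattern}, $\pi_{S_\rr}$ is then
the map sending the parameters to $g$.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Put $D=(U_r^-)^3\times(\GL_r)^2$, a dense open subset of $\A^{N-r^2}$.
For $g\in U^-$ with invertible blocks $g_{21}$, $g_{31}$ and $g_{32}$,
set
\[
\delta(g)=(g_{11},g_{22},g_{33},g_{21},g_{31})\in D,\qquad
A(g)=g_{21}g_{31}^{-1}g_{32}g_{22}^{-1}\in\GL_r .
\]
The map $\psi=(\delta,A):U^-\dashrightarrow D\times\GL_r$ is birational,
because the one block missing from $\delta(g)$ is
$g_{32}=g_{31}g_{21}^{-1}A(g)\,g_{22}$.

On the open subset of $\A^N$ where $a$, $b$ and $c$ are invertible,
define
\[
\phi(u_1,u_2,u_3,v,w,a,b,c)=\bigl(\delta(g),\,v,\,a^{-1}b\bigr)
\in D\times V\times P,
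\]
with $g$ as in \eqref{eq:product}. This map is also birational. Indeed,
given five blocks in $D$ and a pair $(v,h)\in V\times P$, we solve for
the remaining parameters one after another from \eqref{eq:product}:
\begin{gather*}
u_1=g_{11},\qquad u_2=v^{-1}g_{22},\qquad c=v^{-1}g_{21},\\
wa=g_{31}c^{-1},\qquad u_3=w^{-1}g_{33},\qquad b=ah .
\end{gather*}
By \eqref{eq:LU}, the fourth equation determines $w\in V$ and $a\in P$
uniquely, as regular functions on the nonempty open set where
$g_{31}g_{21}^{-1}v\in VP$. The matrices $u_2$ and $u_3$ lie in $U_r^-$
because $V\subset U_r^-$. So $\phi$ is an isomorphism onto this open
subset of $D\times V\times P$.

Finally, \eqref{eq:product} gives
\begin{equation}\label{eq:identity}
A(g)=(vc)(wac)^{-1}(wbu_2)(vu_2)^{-1}=v(a^{-1}b)v^{-1},
\end{equation}
that is, $\psi\circ\pi_{S_\rr}=(\id_D\times\kappa)\circ\phi$. Hence
$\pi_{S_\rr}\bir\id_{\A^{N-r^2}}\times\kappa$, and every assertion of
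the theorem follows from Proposition~\ref{prop:kappa}.
\end{proof}

\begin{example}\label{ex:A5}
Take $\rr=(1,1)$. Reading off the four factors of \eqref{eq:product},
separated here by semicolons, we get the sequence
\[
\begin{aligned}
S_{(1,1)}=\bigl(&\alpha_1,\alpha_3,\alpha_5;\quad
[3,4],\alpha_4,[4,5];\\
&[1,2],[1,3],\alpha_2,[2,3],[3,4],\alpha_4,[4,5];\quad
\alpha_3,\alpha_5\bigr)
\end{aligned}
\]
in type $A_5$. Here
$v=\left(\begin{smallmatrix}1&0\\t_2&1\end{smallmatrix}\right)$. Write
$A(g)=(A_{ij})$. The matrix $v^{-1}A(g)v$ is upper triangular exactly
when
\[
A_{12}t_2^2+(A_{11}-A_{22})t_2-A_{21}=0 .
\]
For general $g$, the two roots of this equation give its two
factorizations along $S_{(1,1)}$.
\end{example}

\begin{remark}\label{rem:comparison}
The idea of enclosing a $3\times3$ block matrix between two block
diagonal factors is due to Chen, Li and Wei. Also, $A(g)$ is the
composite around their triangle quiver, of the kind used in
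\cite[Lemma~2.3]{CLW}, and the standard eigenline count appears in
\cite[Proposition~2.1]{CLW}.

What is new is the inner part of the product and the direct change of
variables. In \cite{CLW} the inner part has three independent blocks in
$\mathfrak p$, so it is a block version of
$(\alpha_1,\alpha_1+\alpha_2,\alpha_2)$ and involves three unknown
flags. In \eqref{eq:product} it is a block version of
$(\alpha_2,\alpha_1,\alpha_2)$. The block $c$ is unconstrained and
cancels in \eqref{eq:identity}, and only the two flags given by $v$ and
$w$ remain. The formulas for $\phi$ and $\psi$ replace
\cite[Lemmas~2.2, 2.3, 3.1 and 3.3]{CLW}. Those lemmas also apply to
other quivers, which are not considered here.

Since $g_{31}g_{21}^{-1}=wav^{-1}$ and $g_{32}g_{22}^{-1}=wbv^{-1}$,
factoring $g$ amounts to bringing a matrix pencil to block triangular
form. This is the classical approach to the generalized eigenvalue
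problem \cite{Kaufman,MS}. The expression $A(g)$ is a noncommutative
cross-ratio; compare \cite{Retakh}.
\end{remark}

\begin{thebibliography}{99}

\bibitem{AB}
V.~Alexeev and M.~Brion,
\emph{Toric degenerations of spherical varieties},
Selecta Math. (N.S.) \textbf{10} (2004), 453--478.

\bibitem{Caldero}
P.~Caldero,
\emph{Toric degenerations of Schubert varieties},
Transform. Groups \textbf{7} (2002), 51--60.

\bibitem{CLW}
L.~Chen, C.~Li and M.~Wei,
\emph{Dominant root sequences of arbitrary degree},
preprint (2026), arXiv:2611.09284.

\bibitem{FFL}
X.~Fang, G.~Fourier and P.~Littelmann,
\emph{Essential bases and toric degenerations arising from birational
sequences},
Adv. Math. \textbf{312} (2017), 107--149; arXiv:1510.02295.

\bibitem{FeFL}
E.~Feigin, G.~Fourier and P.~Littelmann,
\emph{Favourable modules: filtrations, polytopes, Newton--Okounkov
bodies and flat degenerations},
Transform. Groups \textbf{22} (2017), 321--352.

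\bibitem{Harris}
J.~Harris,
\emph{Algebraic Geometry: A First Course},
Graduate Texts in Mathematics 133, Springer, 1992.

\bibitem{Kaufman}
L.~Kaufman,
\emph{A generalization of the LR algorithm to solve $Ax=\lambda Bx$},
Technical Report STAN-CS-72-276, Stanford University, 1972.

\bibitem{Lusztig}
G.~Lusztig,
\emph{Quivers, perverse sheaves, and quantized enveloping algebras},
J. Amer. Math. Soc. \textbf{4} (1991), 365--421.

\bibitem{MS}
C.~B.~Moler and G.~W.~Stewart,
\emph{An algorithm for generalized matrix eigenvalue problems},
SIAM J. Numer. Anal. \textbf{10} (1973), 241--256.

\bibitem{Retakh}
V.~Retakh,
\emph{Noncommutative cross-ratios},
arXiv:1401.5770 (2014).

\end{thebibliography}

\end{document}
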